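# Growth and Saturation of the Correlation Rényi Entropy in Interacting Spin Baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the growth law and the saturation value of the correlation Rényi entropy of a central spin coupled to $N$ unpolarized spins. Its scaling was known from numerical fits for up to 30 bath spins that do not interact with one another. We allow any bath interaction that conserves the magnetization and prove that, for generic couplings to the central spin, the second order entropy of the equilibrium intensities is $\frac12\log_2N+c$, with $0.96\le c\le1.40$ for large $N$. The lower limit is optimal, and neither chaos nor thermalization is assumed. For two-body baths of bounded strength, the entropy gains one bit each time the evolution time doubles, and its growth outlasts that of the entanglement entropy by a factor at least of order $\sqrt N$. We also show that the equilibration time can be independent of $N$, or scale as $\sqrt N$ or $N$, depending on the bath.

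---

How much does the spread of information from a qubit depend on the internal dynamics of its environment? Niknam, Santos, and Cory quantified this spread with the correlation Rényi entropies $S_1$ and $S_2$, which they measured by nuclear magnetic resonance (NMR) for a central spin surrounded by $N=15$ spins [1], using the echo technique of Ref. [2]. The interactions inside the bath were averaged out. Their simulations for $N\le30$ gave a saturation value $S_2\simeq1.34+0.71\ln N$, a growth rate that also increased as $\ln N$, and an equilibration time almost independent of $N$. These fits leave open what happens in large baths, and in baths whose spins interact.

The entropies are functions of multiple-quantum coherence intensities. At long times, such intensities are usually described by assuming that all coherences are equally excited [3], although simulations show that this assumption can fail [4]. The closest rigorous results that we know of limit what a dynamics can produce. Bengs, Zhang, and Ajoy bounded the largest observable intensity of each coherence order [5]. Mazzoni, Capizzi, and Piroli showed that locality-preserving operations on product states generate at most $\frac12\log_2N+O(1)$ bits of a related entropy, the $U(1)$ asymmetry [6]. Neither result says how much entropy a given Hamiltonian must generate.

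In this work, we bound the saturation values from both sides. For every $N$, every bath Hamiltonian that conserves the magnetization, and generic couplings to the central spin, we prove that the entropies of the time-averaged intensities satisfy

$$
\tfrac12\log_2\!\big[\pi(N-\tfrac12)\big]\le S_2^{\rm eq}\le S_1^{\rm eq}\le\tfrac12\log_2\!\big[\pi e(N+\tfrac16)\big].\tag{1}
$$

The bath may be chaotic, integrable, or localized, and its interactions may have any range. The proof rests on a comparison: no such bath has a smaller $S_2^{\rm eq}$ than a bath of free spins with equal couplings.

We also solve the model of Ref. [1], find the largest entropy that any unitary evolution can generate, and derive the growth law of interacting baths. The fitted saturation value is confirmed. The fitted growth rate turns out to be a finite-size effect, and the size independence of the equilibration time holds only for some baths.

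***Model.—*** We consider the Hamiltonian

$$
H=\sigma_z^{\rm CS}\otimes B+H_{\rm B},\qquad B=\sum_{j=1}^N\omega_j\sigma_z^j,\qquad [H_{\rm B},M_z]=0,\tag{2}
$$

where CS labels the central spin, $H_{\rm B}$ acts on the bath, and $M_{x,z}=\frac12\sum_j\sigma^j_{x,z}$. The last condition holds for all secular interactions in a strong field, including chemical shifts and the homonuclear dipolar coupling. Reference [1] corresponds to $H_{\rm B}=0$, which we call the free bath.

Traces are normalized so that $\operatorname{tr}1=1$, and $\|A\|^2=\operatorname{tr}A^\dagger A$. We write $\langle\cdot\rangle_\phi$ for the average over an angle in $[-\pi,\pi]$, an overline for the infinite-time average, and $\mathbb E$ for the average over an ensemble of molecules.

The central spin starts polarized along $x$ and the bath is fully mixed. The traceless part of the density matrix at time $T$ is proportional to

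$$
O(T)=e^{-iHT}\sigma_x^{\rm CS}e^{iHT}=|{\uparrow}\rangle\langle{\downarrow}|\otimes V+{\rm h.c.},\qquad V=U_+U_-^\dagger,\tag{3}
$$

with $U_\pm=e^{-iH_\pm T}$ and $H_\pm=H_{\rm B}\pm B$. The free induction decay (FID) is $\operatorname{Re}\operatorname{tr}V$. The entropy of the central spin, called the entanglement entropy $S_{\rm ent}$ in Ref. [1], is the binary entropy of $(1+|\operatorname{tr}V|)/2$. It saturates when $\operatorname{tr}V$ becomes small.

***Multi-Spin Correlations.—*** Write $O=\sum_nO_n$ with $[M_x,O_n]=nO_n$. The intensity of order $n$ is $P_n=\|O_n\|^2=P_{-n}$, denoted by $\mathsf C^{\mathsf x}_n(T)^2$ in Ref. [1]. A collective rotation $R=e^{i\phi M_x}$ followed by time reversal gives the echo

$$
F(\phi)=\operatorname{tr}[OROR^\dagger]=\sum_{n=-N}^NP_ne^{in\phi}.\tag{4}
$$

For an interacting bath, the reversal must include $H_{\rm B}$, as in dipolar echo experiments [7]. An ensemble yields $\mathbb EF$, and its entropies are computed from $\mathbb EP_n$.

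Inserting Eq. (3) gives $F=\operatorname{Re}\operatorname{tr}[V^\dagger RVR^\dagger]$. This trace is already real, because $e^{i\pi M_z}$ commutes with $V$ and exchanges $R$ with $R^\dagger$. With the notation $A_\pm=U_\pm^\dagger AU_\pm$ for a bath operator evolved in the two branches, we obtain

$$
F(\phi)=\operatorname{tr}[R_+R_-^\dagger].\tag{5}
$$

The second moment of the intensities is a squared commutator [8,9],

$$
K=\sum_nn^2P_n=\|[M_x,O]\|^2=\frac N2-2\operatorname{tr}[(M_x)_+(M_x)_-].\tag{6}
$$

For the free bath, $V=\prod_je^{-2i\omega_jT\sigma_z^j}$ and the echo factorizes, as is familiar for the FID of Ising-coupled spins [10]:

$$
F(\phi)=\prod_j(1-p_j+p_j\cos\phi),\qquad p_j=\sin^2(2\omega_jT).\tag{7}
$$

The order $n$ is then a sum of independent steps, the $j$th being $\pm1$ with probability $p_j/2$ each and zero otherwise, so $K=\sum_jp_j$. For an ensemble with independent couplings, Eq. (7) holds with $p_j$ replaced by $\mathbb Ep_j$.

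***Correlation Rényi Entropies.—*** The two entropies are

$$
S_1=-\sum_nP_n\log_2P_n,\qquad S_2=-\log_2\sum_nP_n^2=-\log_2\langle F^2\rangle_\phi,\tag{8}
$$

and $S_2\le S_1$. The second moment bounds them through two classical inequalities [11,12],

$$
S_1\le\tfrac12\log_2\!\big[2\pi e(K+\tfrac1{12})\big],\qquad S_2\le\tfrac12\log_2\!\big[\tfrac{125}9(K+\tfrac1{12})\big].\tag{9}
$$

To obtain these, spread each $P_n$ uniformly over a unit interval centered at $n$. The resulting density $f$ has the same entropies and variance $v=K+\frac1{12}$. The first bound is the entropy of a Gaussian. The second is the Cauchy–Schwarz inequality for $f$ and $g=\max(5v-x^2,0)$, since $\int fg\ge4v$ and $\int g^2=\frac{16}{15}(5v)^{5/2}$.

The operator $O$ is unitary under any unitary evolution, even one not of the form (2). Hence $K\le4\|M_x\|^2=N$, and

$$
S_2\le S_1\le\tfrac12\log_2\!\big[2\pi e(N+\tfrac1{12})\big].\tag{10}
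$$

This is the variance argument of Ref. [6], with unitarity of $O$ taking the place of locality. It shows that only about half of the nominal maximum $\log_2(2N+1)$ is accessible in a large bath.

The bound on $S_1$ is asymptotically attained. In Eq. (7), choose $p_1=\frac12$ and all other $p_j=1$, in analogy with the extremal configuration of Ref. [13]. The intensities are then an equal mixture of simple random walks with $N-1$ and $N$ steps. These have opposite parities, so $S_1=1+\frac12\log_2(\pi eN/2)+o(1)$.

For the free bath, $K$ controls $S_2$ from both sides. *For all couplings and times,*

$$
\frac1{\sqrt{4\pi(K+\frac12)}}\le2^{-S_2}\le\frac{1+e^{-Q}}2\,e^{-K/2}I_0(K/2),\tag{11}
$$

*where $Q=\sum_jp_j(1-p_j)$ and $I_0$ is the modified Bessel function.*

For the left inequality, keep only $|\phi|\le\pi/2$, where $1-p+p\cos\phi\ge\cos^p\phi$. This gives $\langle F^2\rangle_\phi\ge\Gamma(K+\frac12)/[2\sqrt\pi\,\Gamma(K+1)]$, and log-convexity gives $\Gamma(K+1)^2\le(K+\frac12)\Gamma(K+\frac12)^2$. For the right inequality, set $s=\sin^2(\phi/2)$ and note that

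$$
(1-2ps)^2=1-4s^2p(1-p)-p\sin^2\phi .
$$

Thus $F^2\le\exp(-4s^2Q-K\sin^2\phi)$. We integrate this using $4s^2\ge1$ for $|\phi|\ge\pi/2$ and $4s^2\ge0$ elsewhere.

Since $e^{-x}I_0(x)=(2\pi x)^{-1/2}[1+O(1/x)]$, Eq. (11) implies $S_2=\frac12\log_2(4\pi K)+O(K^{-1}+e^{-Q})$. It also implies $S_2=\frac12\log_2(1+K)+O(1)$ uniformly. For an integer $m$, we have $K(mT)\le m^2K(T)$, so the entropy gained between $T$ and $mT$ is at most $\log_2m+O(1)$, whatever the size of the bath. The slope of $S_2$ against $\log_2T$ in a fixed time interval therefore cannot keep increasing as $\ln N$.

***Growth.—*** We now turn on the bath interactions. In this section only, we take $H_{\rm B}=\sum_Xh_X$, where each set $X$ contains one or two spins, and define

$$
\Lambda=\max_j\Big(|\omega_j|+\sum_{X\ni j}\|h_X\|_{\rm op}\Big),\qquad \Omega^2=\frac1N\sum_j\omega_j^2,\qquad T_0=\frac1{400\Lambda}.
$$

*Let $K_0=4N\Omega^2T^2$, $\varepsilon=4N(T/T_0)^3$, and $\Phi(x)=-\log_2[e^{-2x}I_0(2x)]$. For $0\le T\le T_0/2$,*

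$$
\Phi(K_0-\varepsilon)\le S_2(T)\le\Phi(K_0+\varepsilon),\qquad|\ln\operatorname{tr}V+K_0/2|\le\varepsilon .\tag{12}
$$

Suppose that $\Lambda/\Omega$ stays bounded as $N$ grows, so that $\varepsilon/K_0=O(\Omega T)$. The entanglement entropy then saturates at $\Omega T\sim N^{-1/2}$, when $S_2$ is still of order one. For $N^{-1/2}\ll\Omega T\ll1$,

$$
S_2(T)=\log_2(\Omega T)+\tfrac12\log_2(16\pi N)+o(1).\tag{13}
$$

The slope is one, the size enters as an offset, and $H_{\rm B}$ drops out. The growth continues up to a time independent of $N$. The separation of timescales observed in Ref. [1] thus survives the interactions and widens at least as $\sqrt N$. The constants in Eq. (12) are not optimized, and the bound is useful only for very large baths.

To prove Eq. (12), we use a cluster expansion, as Wild and Alhambra did for Loschmidt echoes [14]. With $A^\phi=RAR^{-1}$,

$$
F=\operatorname{tr}\big[e^{-iH_-T}e^{iH_+T}e^{-iH_+^\phi T}e^{iH_-^\phi T}\big]
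$$

is an entire function of $T$ and $\phi$. Let $|T|\le T_0$ and $|\operatorname{Im}\phi|\le1$. The rotation increases the operator norm of a local term by at most a factor $e^2$. If $g_X$ is the sum of the norms of the terms on $X$ in the four exponents, then $\sum_{X\ni j}g_X\le(2+2e^2)/400<0.042$. Consequently, $y_X=e^2(e^{g_X}-1)$ satisfies $\sum_{X\ni j}y_X<\frac12\ln2$.

Expand the exponentials and group the terms by the collection $\gamma$ of sets $X$ that occur in them. The contribution of $\gamma$ obeys $|z(\gamma)|\le\prod_{X\in\gamma}(e^{g_X}-1)$ and factorizes over the connected components of $\gamma$. Hence $F$ is the partition function of a gas of connected collections that share no spin. Let $\ell(\gamma)$ be the number of spins covered by $\gamma$. The Kotecký–Preiss theorem [15] states that if, for every spin $j$, the sum of $|z(\gamma)|e^{\ell(\gamma)}$ over connected $\gamma$ covering $j$ is at most one, then $F\ne0$ and $|\ln F|\le N$. The logarithm is the branch that vanishes at $T=0$.

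To check the hypothesis, note that $|z(\gamma)|e^{\ell(\gamma)}\le\prod_{X\in\gamma}y_X$. Let $A_m$ be one plus the sum of these products over connected $\gamma$ that cover $j$ and have at most $m$ members, maximized over $j$. Removing the members that contain $j$ leaves connected pieces, each attached to the other end of a different removed pair. Therefore

$$
A_m\le\max_j\prod_{X\ni j}(1+y_XA_{m-1})\le2^{A_{m-1}/2}.
$$

Since $A_0=1$, all $A_m\le2$, as required.

At $\phi=0$, both $\ln F$ and its $\phi$ derivative vanish, the latter by cyclicity of the trace. The function $\ln F/(1-\cos\phi)$ is thus analytic and $2\pi$-periodic in the strip. On the edges of the strip, $|1-\cos\phi|\ge\cosh1-1>\frac12$, so the maximum principle bounds this function by $2N$. The Taylor series of $\ln F$ in $T$ starts with $-2T^2\operatorname{tr}(B-B^\phi)^2=-K_0(1-\cos\phi)$. Cauchy's estimate for the remaining terms gives, for real $\phi$ and $0\le T\le T_0/2$,

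$$
|\ln F+K_0(1-\cos\phi)|\le\varepsilon(1-\cos\phi).
$$

Averaging $F^2$ over $\phi$ proves the first part of Eq. (12). The same expansion with two exponentials gives $|\ln\operatorname{tr}V|\le N$ for $|T|\le T_0$. This series starts with $-K_0/2$, and Cauchy's estimate proves the second part.

***Saturation.—*** We return to an arbitrary $H_{\rm B}$ in Eq. (2) and define $S_{1,2}^{\rm eq}$ as the entropies of the intensities $\mathbb E\overline{P_n}$. Whenever the measured intensities settle to constants, these are the plateaus of $S_{1,2}(T)$.

Some condition on the couplings is needed, since no entropy is produced if they all vanish. Diagonalize $H_\pm$ in each sector of $M_z$, with energies $E_a^\pm$ and magnetizations $m_a$. For each integer $q$, form the list of frequencies

$$
\mathcal N_q=\{E_a^+-E_b^+-E_c^-+E_d^-:\ m_a-m_b=m_c-m_d=q\}.\tag{14}
$$

We call $H$ *nonresonant* if lists with different $q$ have no element in common. Unlike the nondegenerate-gap condition used in studies of equilibration [16,17], this allows arbitrary degeneracies within a list. Because $0\in\mathcal N_0$, it implies that $0\notin\mathcal N_q$ for $q\ne0$.

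*For every $H_{\rm B}$, nonresonance is generic.* A common shift $\omega_j\to\omega_j+\eta$ adds $\pm2\eta M_z$ to $H_\pm$ and translates $\mathcal N_q$ by $4q\eta$. So at most finitely many values of $\eta$ are resonant.

The same is true, for almost every position of the central spin, when the couplings are dipolar, $\omega_j\propto(3\cos^2\vartheta_j-1)/r_j^3$. We show this with a discriminant argument of the kind used in Ref. [18]. The product $D$ of all differences $\nu-\nu'$, with $\nu\in\mathcal N_q$, $\nu'\in\mathcal N_{q'}$, and $q\ne q'$, is symmetric in the eigenvalues of each block of $H_\pm$. It is therefore a polynomial in the $\omega_j$, and a real-analytic function of the position away from the bath sites. Move the central spin a distance $L$ along the field. Then $\omega_j=\eta[1+O(1/L)]$ with $\eta\propto L^{-3}$, and Weyl's inequality gives

$$
\nu-\nu'=\Delta+4(q-q')\eta+O(\eta/L),
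$$

where $\Delta$ belongs to a finite set fixed by $H_{\rm B}$. For large $L$ this is nonzero, whether or not $\Delta=0$. Hence $D$ vanishes only on a set of measure zero. By Fubini's theorem, almost every position is also nonresonant for almost all orientations in a powder.

Our main result is the following. *For a nonresonant Hamiltonian, or any ensemble of them, $\overline K=N/2$ and Eq. (1) holds. At each $N$, the smallest $S_2^{\rm eq}$ is that of the free bath with equal couplings. As $N\to\infty$, uniformly over all baths,*

$$
\tfrac12\log_2\frac{2\,\Gamma(\frac58)^4\,\Gamma(\frac78)^4}{\pi}-o(1)\le S_2^{\rm eq}-\tfrac12\log_2N\le\tfrac12\log_2\frac{125}{18}+o(1).\tag{15}
$$

The two constants are $0.963$ and $1.398$.

The idea is to decompose the rotation, rather than the state, into coherence orders, and to do so along the conserved axis. Write $R=\sum_qR^{(q)}$ with $[M_z,R^{(q)}]=qR^{(q)}$. The weights $w_q(\phi)=\|R^{(q)}\|^2$ do not depend on the Hamiltonian. Their generating function factorizes over the spins,

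$$
G(\phi,\theta)=\sum_qw_q(\phi)e^{iq\theta}=\operatorname{tr}[R^\dagger e^{i\theta M_z}Re^{-i\theta M_z}]=\Big(1-2\sin^2\frac\phi2\,\sin^2\frac\theta2\Big)^N.\tag{16}
$$

Both $U_+$ and $U_-$ preserve $q$, and operators with different $q$ are orthogonal. Equation (5) and the Cauchy–Schwarz inequality then give, at all times,

$$
F=\sum_qF_q,\qquad F_q=\operatorname{tr}\big[R^{(q)}_+R^{(q)\dagger}_-\big],\qquad|F_q|\le w_q .\tag{17}
$$

The term $F_q$ contains only frequencies in $\mathcal N_q$, so only $F_0$ survives the time average. Thus $|\mathbb E\overline F|\le w_0$, and

$$
2^{-S_2^{\rm eq}}\le\langle w_0^2\rangle_\phi .\tag{18}
$$

A free bath with $\omega_j=\omega\ne0$ is nonresonant, and its echo (7) is $G(\phi,4\omega T)$. It has $\overline F=w_0$ and attains equality in Eq. (18).

The operator $M_x$ has only the components $q=\pm1$. The last term of Eq. (6) therefore contains only frequencies in $\mathcal N_{\pm1}$ and averages to zero. This gives $\overline K=N/2$, and Eq. (9) yields the upper bounds in Eqs. (1) and (15).

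It remains to evaluate Eq. (18). Let $\mu_k=\langle\cos^k\theta\rangle_\theta$, which vanishes for odd $k$. The recursion $\mu_{k+2}=\mu_k(k+1)/(k+2)$ gives $\mu_k^2\le1/(k+1)$ and $\sum_{k\le2N}\mu_k=(2N+1)\mu_{2N}$, and Wallis's inequality gives $\mu_k\le\sqrt{2/(\pi k)}$. Since $G=(1-s+s\cos\theta)^N$, we have $w_0=\sum_kb_k\mu_k$ with $b_k=\binom Nks^k(1-s)^{N-k}$. By the Cauchy–Schwarz inequality,

$$
w_0^2\le\Big(\sum_{k\ \rm even}b_k\Big)\Big(\sum_{k\ \rm even}\frac{b_k}{k+1}\Big)=\frac{1+\cos^N\phi}2\;\frac{1-\cos^{N+1}\phi}{(N+1)(1-\cos\phi)}.\tag{19}
$$

The second sum was evaluated as $\frac12\int_{-1}^1(1-s+st)^Ndt$. Expanding the last fraction as a geometric sum and averaging, we find

$$
\langle w_0^2\rangle_\phi\le\frac{(2N+1)\mu_{2N}+\mu_N}{2N+2}\le\frac{2N+1+\sqrt2}{(2N+2)\sqrt{\pi N}}\le\frac{1+\frac1{4N}}{\sqrt{\pi N}}\le\frac1{\sqrt{\pi(N-\frac12)}},
$$

which completes the proof of Eq. (1).

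For the sharp constant, set $\phi=y/\sqrt N$. Then $w_0\to\langle\exp[-\frac12y^2\sin^2(\theta/2)]\rangle_\theta$, and Eq. (19) supplies the bound

$$
w_0\le\min\big\{1,\ \pi/(\sqrt N|\phi|)\big\}.\tag{20}
$$

Dominated convergence and a Gaussian integral over $y$ give $\sqrt{2\pi N}\,\langle w_0^2\rangle_\phi\to\kappa$, where

$$
\kappa=\Big\langle\Big(1-\frac{\cos\theta+\cos\theta'}2\Big)^{-1/2}\Big\rangle_{\theta,\theta'}=\sum_{l\ge0}\mu_{4l}\mu_{2l}^2={}_3F_2\big(\tfrac14,\tfrac12,\tfrac34;1,1;1\big).
$$

The series follows from $(1-x)^{-1/2}=\sum_k\mu_{2k}x^k$ with $x=\cos\frac{\theta+\theta'}2\cos\frac{\theta-\theta'}2$. Clausen's formula and Gauss's sum [19] give $\kappa={}_2F_1(\frac18,\frac38;1;1)^2=\pi/[\Gamma(\frac58)\Gamma(\frac78)]^2$. This proves Eq. (15).

The upper bound on $S_1^{\rm eq}$ in Eq. (1) is asymptotically sharp too. A free bath with rationally independent couplings is nonresonant, and its phases are jointly equidistributed in time. Equation (7) then gives $\overline F=\cos^{2N}(\phi/2)$, so $\overline{P_n}=4^{-N}\binom{2N}{N+n}$, the distribution assumed in Ref. [3]. Its entropies are $S_1^{\rm eq}=\frac12\log_2(\pi eN)+o(1)$ and

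$$
S_2^{\rm eq}=-\log_2\mu_{4N}=\tfrac12\log_2(2\pi N)+O(1/N)\simeq1.326+0.721\ln N.\tag{21}
$$

This accounts for both numbers in the fit of Ref. [1]. For $N=15$, the exact value is $3.285$ and the fit gives $3.26$. With any nonresonant interacting bath of that size, Eqs. (1) and (9) confine $S_2^{\rm eq}$ between $2.75$ and $3.36$.

One may instead average the entropy itself over time. Nonresonance makes the $F_q$ orthogonal under the time average, so $\overline{F^2}\le\sum_qw_q^2=\langle G^2\rangle_\theta$. The last expression is $w_0$ for $2N$ spins. Averaging Eq. (20) over $\phi$ gives $\overline{2^{-S_2}}\le(1+\frac12\ln2N)/\sqrt{2N}$. Jensen's inequality, applied to this bound and to Eq. (9), yields

$$
\tfrac12\log_2(2N)-\log_2\!\big(1+\tfrac12\ln2N\big)\le\overline{S_2}\le\overline{S_1}\le\tfrac12\log_2\!\big[\pi e(N+\tfrac16)\big].\tag{22}
$$

This also holds for ensembles, since $(\mathbb EF)^2\le\mathbb EF^2$. The leading term is therefore $\frac12\log_2N$ even if the intensities never settle.

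***Equilibration Time.—*** Consider first an ensemble of free baths whose couplings are drawn independently from one probability density. Then $p_j=\frac12[1-\chi(T)]$, where $\chi(T)=\mathbb E\cos(4\omega_jT)$ tends to zero at long times. As long as $\chi>0$, the echo (7) exceeds $\cos^{2N}(\phi/2)$ for $\phi\ne0$, so $S_2<S_2^{\rm eq}$. When $\chi=0$, the two are equal.

Reference [1] defines the equilibration time by the first arrival at the plateau. *In this ensemble, that time is the first zero of $\chi$, if there is one, for every $N$.* More generally, when $|\chi|$ stays away from one, Eq. (11) gives

$$
S_2^{\rm eq}-S_2(T)=-\tfrac12\log_2[1-\chi(T)]+O(1/N).\tag{23}
$$

The size independence requires the added spins to have the same coupling distribution as the original ones. If the spins are placed independently and uniformly in a ball around the central spin, at fixed density, the dipolar couplings scale as the inverse volume. Then $\chi$ is a function of $T/N$, and the time needed to come within a fixed distance of the plateau is proportional to $N$.

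For interacting baths, the comparison behind Eq. (18) extends to finite times. Let the couplings be $\omega_j+\eta$, where $\eta$ is a centered Gaussian of variance $\delta^2$, independent of the $\omega_j$ and of $H_{\rm B}$. *At every time, $S_2$ is at least that of the ensemble with $\omega_j=0$ and $H_{\rm B}=0$. For all $T\ge1/\delta$, the entropies $S_{1,2}(T)$ satisfy the bounds of Eq. (1) to within $0.002$ bit.*

Indeed, the shift multiplies $F_q$ by $e^{4iq\eta T}$. Equation (17) then gives

$$
|\mathbb EF|\le\sum_qw_q\,e^{-8q^2\delta^2T^2}=\mathbb E\,G(\phi,4\eta T),\tag{24}
$$

and the right side is the echo of the reference ensemble. The density of $4\eta T$ modulo $2\pi$ is at most $\Theta=\sum_qe^{-8q^2\delta^2T^2}$ times the uniform density. Each reference intensity is thus at most $\Theta$ times its long-time value, so $2^{-S_2(T)}\le\Theta^2\langle w_0^2\rangle_\phi$. The same phase factor in Eq. (6) gives $|K-N/2|\le\frac N2e^{-8\delta^2T^2}$, to be used in Eq. (9). For $\delta T\ge1$, the two corrections to Eq. (1) are at most $2\log_2\Theta<0.002$ and $\frac12\log_2(1+e^{-8})<0.001$.

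For independent centered Gaussian couplings of variance $\sigma^2$, the mean coupling $\eta$ is independent of the deviations from it, and $\delta=\sigma/\sqrt N$. Every fixed bath Hamiltonian therefore brings the entropies into the saturation window by the time $\sqrt N/\sigma$, and they stay there.

This dependence on $N$ cannot be improved for general baths. Take $H_{\rm B}=J\sum_kk\,\Pi_k$, where the $\Pi_k$ are the spectral projectors of the cyclic permutation of the bath spins. As $J\to\infty$ at fixed $N$ and $T$, the secular approximation becomes exact and replaces $B$ by its cyclic average, $\sum_k\Pi_kB\Pi_k=2\eta M_z$. Then $V\to e^{-4i\eta TM_z}$ and $K\to N\,\mathbb E\sin^2(2\eta T)\le4\sigma^2T^2$. By Eq. (9), reaching $\frac12\log_2N-O(1)$ takes a time at least of order $\sqrt N/\sigma$.

***Conclusion.—*** The logarithmic saturation of the correlation Rényi entropy follows from conservation of the magnetization and a generic nonresonance condition. Its coefficient is the same for all baths, and for large $N$ the choice of interactions can move $S_2^{\rm eq}$ by less than $0.44$ bit. The early growth is also independent of two-body interactions of bounded strength, whereas the equilibration time depends on the bath. We have not determined the optimal upper constant in Eq. (15), nor whether the double logarithm in Eq. (22) can be removed. An echo experiment that retains and reverses the homonuclear coupling could test $\overline K=N/2$ and Eq. (1) without adjustable parameters.
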